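\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{rem}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\nop}[1]{{}^{\scriptscriptstyle\circ}_{\scriptscriptstyle\circ}{#1}{}^{\scriptscriptstyle\circ}_{\scriptscriptstyle\circ}}

\begin{document}
\title{Strong generators of the $S_3$-permutation orbifold of the Virasoro vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas, Penn and Sadowski showed by computer algebra that, for generic central charge, the $S_3$-orbifold of three copies of the universal Virasoro vertex algebra is strongly generated in weights $(2,4,6^2,8^2,9,10^2,11,12^3)$. We give a short proof that can be checked by hand. It also shows that one of their generators of weight $12$ is redundant, so their minimality assertion has to be corrected. The minimal type is $(2,4,6^2,8^2,9,10^2,11,12^2)$.
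\end{abstract}

\maketitle

\section{Introduction}

Permutation orbifolds are among the simplest fixed point vertex algebras to define, but their generators are hard to determine. Classical invariant theory supplies infinitely many strong generators, and one has to decide which of them are eliminated by quantum corrections to the classical relations. Linshaw developed this method for free field algebras and their deformations \cite{L2,L3}. Riesen \cite{R} recently proved that strong finite generation passes from a simple, connected, nonnegatively graded vertex algebra to its orbifolds by finite groups. That theorem does not give the weights of a minimal generating set, which have been found case by case, as in \cite{MPSh,MPS1}.

Let $\V_c$ be the universal Virasoro vertex algebra of central charge $c$, and let $\V_\infty$ be its large $c$ limit, recalled in Section \ref{limit}. A statement holds for \emph{generic} $c$ if it holds outside a countable subset of $\CC$. The main theorem of Milas, Penn and Sadowski \cite[Theorem 1.1]{MPS2} asserts, for generic $c$ and for $c=\infty$, that $(\V_c^{\otimes3})^{S_3}$ is strongly generated by thirteen vectors of weights $2,4,6^2,8^2,9,10^2,11,12^3$, and that this set is minimal. We prove the following.

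\begin{thm}\label{main}
For generic $c$ and for $c=\infty$, the orbifold $(\V_c^{\otimes3})^{S_3}$ is strongly generated by the twelve vectors \eqref{gens}, whose weights are
\begin{equation}\label{weights}
2,\ 4,\ 6,\ 6,\ 8,\ 8,\ 9,\ 10,\ 10,\ 11,\ 12,\ 12.
\end{equation}
This set is minimal, and every minimal set of homogeneous strong generators has these weights.
\end{thm}

Our generators are those of \cite{MPS2} with the vector $C_{3,3,0}$ omitted. Thus Theorem \ref{main} contains the generation statement of \cite{MPS2}. It also shows that the minimality statement there is false as written, and replaces it by the correct one. Remark \ref{discrepancy} locates the discrepancy.

We take from \cite{MPS2}, which follows \cite{L3,MPSh}, the passage to $c=\infty$, the quadratic and cubic invariants, and the use of classical relations of degree five. Working modulo the subspace $C_1$ goes back to Karel and Li \cite{KL,Li}. Miyamoto \cite{M} made related reductions for the $\mathbb Z_3$-orbifold of the rank two Heisenberg algebra. The idea of propagating relations by a mode of a quadratic invariant appears in \cite{L2}.

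The simplification lies in the two elimination steps. For the cubic generators, \cite{MPS2} uses a two-parameter system of sixteen relations in weights at least $23$, and separate computations in lower weights. We identify the cubic invariants modulo derivatives with a polynomial ring in two variables. One zero mode acts as multiplication by one of the variables, and an induction starting from five small relations does the rest. For the quadratic generators, \cite{MPS2} uses machine-generated relations in weights $14$, $16$ and $18$, followed by an induction. We treat all even weights at least $14$ with a single relation, in which the terms with one Wick contraction outweigh all the others. No result of \cite{MPS1,MPS2} is used.

Section 2 states the two general facts that we quote. Section 3 contains the proof.

\section{Setup and preliminary results}

Let $V=\bigoplus_{d\ge0}V_d$ be a graded vertex algebra with $V_0=\CC\vac$ and $\dim V_d<\infty$. Write $\partial$ for its translation operator and $\nop{ab}=a_{(-1)}b$, with longer products nested from the right. Put $\ch[V]=\sum_d(\dim V_d)q^d$, $V_+=\bigoplus_{d>0}V_d$, and
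\[
C_1(V)=\partial V+\operatorname{span}\{\nop{ab}: a,b\in V_+\}.
\]

\begin{lem}[{Li \cite[Section 4]{Li}}]\label{li}
A graded subspace $E\subset V_+$ strongly generates $V$ if and only if $V_+=E+C_1(V)$. It is a minimal such subspace if and only if the sum is direct. If $E$ strongly generates $V$, then $V$ is spanned by the ordered monomials in the derivatives of a homogeneous basis of $E$.
\end{lem}

In particular, if $V$ has strong generators of weights $d_1,\dots,d_r$, then coefficientwise
\begin{equation}\label{bound}
\ch[V]\le\prod_{i=1}^r\frac1{(q^{d_i};q)_\infty},\qquad\text{where }(q^d;q)_\infty=\prod_{k\ge d}(1-q^k).
\end{equation}

\begin{lem}[{Weyl \cite[Chapter II]{W}}]\label{weyl}
The polynomial invariants of $S_n$ on any number of copies of its permutation representation are generated by the polarized elementary symmetric polynomials, hence by invariants of degree at most $n$.
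\end{lem}

\section{The orbifold subalgebra $(\V_c^{\otimes3})^{S_3}$}

\subsection{Large $c$ limit of $\V_c$}\label{limit}

For $\epsilon\in\CC$, consider the vertex algebra freely generated by a field $\alpha$ of weight $2$ with
\[
\alpha(z)\alpha(w)\sim\frac6{(z-w)^4}+\epsilon\left(\frac{2\alpha(w)}{(z-w)^2}+\frac{\partial\alpha(w)}{z-w}\right).
\]
For $\epsilon\ne0$ this is $\V_c$ with $c=12/\epsilon^2$ and Virasoro field $\alpha/\epsilon$. For $\epsilon=0$ it is $\V_\infty$. (The generator used in \cite{MPS2} is $\alpha/\sqrt6$.)

Let $\alpha_1,\alpha_2,\alpha_3$ be the generators of the tensor cube, let $\eta$ be a primitive cube root of unity, and put
\[
T_j=\tfrac1{\sqrt3}(\alpha_1+\eta^j\alpha_2+\eta^{2j}\alpha_3),\qquad j=0,1,2.
\]
Then $T_0$ is invariant, one $3$-cycle multiplies $T_1,T_2$ by $\eta,\eta^{-1}$, and the transposition $(23)$ exchanges $T_1$ and $T_2$. So for every $\epsilon$ the vectors
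\begin{align*}
W_{a,b}&=\nop{(\partial^aT_1)(\partial^bT_2)}+\nop{(\partial^aT_2)(\partial^bT_1)},\\
C_{a,b,k}&=\nop{(\partial^aT_1)(\partial^bT_1)(\partial^kT_1)}+\nop{(\partial^aT_2)(\partial^bT_2)(\partial^kT_2)}
\end{align*}
are invariant, of weights $a+b+4$ and $a+b+k+6$. The generating set in Theorem \ref{main} is
\begin{equation}\label{gens}
\G=\{T_0\}\cup\{W_{m,0}:m=0,2,4,6,8\}\cup\{C_{m,0,0}:m=0,2,3,4,5,6\}.
\end{equation}
The next proposition is the deformation argument of \cite{L3}.

\begin{prop}\label{deform}
The character of $V=(\V_c^{\otimes3})^{S_3}$ does not depend on $\epsilon$. If $\G$ strongly generates $V$ for $c=\infty$, then it does so for generic $c$.
\end{prop}

\begin{proof}
The Poincar\'e--Birkhoff--Witt basis identifies all the tensor cubes with a single graded $S_3$-module, on which the vertex operations depend polynomially on $\epsilon$. This gives the first claim. For each $d>0$, the condition $V_d\subset\operatorname{span}\G+C_1(V)$ says that a finite matrix with entries in $\CC[\epsilon]$ has rank $\dim V_d$. If it holds at $\epsilon=0$, it fails for only finitely many $\epsilon$. Take the union of these finite sets over $d$ and apply Lemma \ref{li}.
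\end{proof}

\subsection{Computations}

We now set $\epsilon=0$. The only singular operator products among the $T_j$ are those of $T_0$ with itself and of $T_1$ with $T_2$, both equal to $6/(z-w)^4$. Hence
\begin{equation}\label{split}
(\V_\infty^{\otimes3})^{S_3}=\langle T_0\rangle\otimes U,\qquad U=\langle T_1,T_2\rangle^{S_3}.
\end{equation}
We realize $\langle T_1,T_2\rangle$ on the Fock space $\CC[x_n,y_n:n\ge0]$, where $x_n=\partial^nT_1$ and $y_n=\partial^nT_2$ have weight $n+2$. Thus $\partial$ is the derivation raising indices by one, and
\[
T_1(z)=\sum_{n\ge0}\Big(\frac{z^n}{n!}\,x_n+\frac{(n+3)!}{z^{n+4}}\,\frac{\partial}{\partial y_n}\Big).
\]
The field $T_2(z)$ is obtained by exchanging $x$ and $y$. Juxtaposition will always mean the commutative product of polynomials. Let $U^k$ be the part of $U$ of polynomial degree $k$. Then $U^1=0$, while $U^2$ and $U^3$ are spanned by
\[
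W_{a,b}=x_ay_b+x_by_a\qquad\text{and}\qquad C_{a,b,k}=x_ax_bx_k+y_ay_by_k.
\]

For monomials $f$ and $g$, Wick's theorem reads
\begin{equation}\label{wick}
Y(f,z)g=\sum\kappa\,z^{-N}(e^{z\partial}f')\,g',\qquad\text{so}\qquad
\nop{fg}=\sum\frac{\kappa}{N!}\,(\partial^Nf')\,g'.
\end{equation}
The sums run over all sets of disjoint \emph{contractions}. A contraction pairs a factor $x_a$ of $f$ with a factor $y_b$ of $g$, or a factor $y_a$ of $f$ with a factor $x_b$ of $g$. It contributes a factor $(-1)^a(a+b+3)!$ to $\kappa$ and a summand $a+b+4$ to $N$. The unpaired factors form $f'$ and $g'$. If $f\neq1$ is completely contracted, the term in $\nop{fg}$ vanishes, because $\partial^N1=0$.

Write $\equiv$ for congruence modulo $C_1(U)$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] $U_+=U^2+U^3+C_1(U)$.
\item[(b)] For $g\in U_+$ we have $W_{a,b}\,g\equiv-D_{a,b}\,g$, where $D_{a,b}$ is the derivation given by
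\[
D_{a,b}\,x_n=\Big(\frac{(-1)^a}{a+n+4}+\frac{(-1)^b}{b+n+4}\Big)x_{a+b+n+4}
\]
and by the same formula for $y_n$.
\item[(c)] The derivation $x_n\mapsto x_{n+3}$, $y_n\mapsto y_{n+3}$ preserves $C_1(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{weyl} and set the variables $\partial^nT_0$ to zero. This shows that $U^2$ and $U^3$ generate $U$ as a commutative algebra. For $f\in U^k$ and $g\in U^l$ with $k,l>0$, we have $fg\equiv fg-\nop{fg}$. The right side is an invariant of degree less than $k+l$, so (a) follows by induction on the degree.

(b) By \eqref{wick}, $\nop{W_{a,b}\,g}=W_{a,b}\,g+D_{a,b}\,g$.

(c) By \eqref{wick}, this derivation is the mode $(x_0y_0)_{(0)}$. It preserves $U_+$. Like every zero mode, it commutes with $\partial$ and is a derivation of the normally ordered product.
\end{proof}

\subsection{Cubic generators}

The map
\[
C_{a,b,k}\longmapsto[a,b,k]:=\sum_{\sigma\in S_3}t_{\sigma(1)}^a\,t_{\sigma(2)}^b\,t_{\sigma(3)}^k
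\]
identifies $U^3$ with the symmetric polynomials in $t_1,t_2,t_3$. Put $p_m=t_1^m+t_2^m+t_3^m$. Then $\partial$ becomes multiplication by $p_1$, and the derivation of Lemma \ref{basic}(c) becomes multiplication by $p_3$. Setting $p_1=0$, we obtain
\[
U^3/\partial U^3=\Lambda:=\CC[u,v],\qquad u=p_2/2,\quad v=p_3/3=t_1t_2t_3.
\]
Here $u$ and $v$ have degrees $2$ and $3$, and the part $\Lambda_m$ of degree $m$ corresponds to weight $m+6$. Let $I\subset\Lambda$ be the image of $U^3\cap C_1(U)$. Lemma \ref{basic}(c) gives
\begin{equation}\label{vI}
vI\subset I.
\end{equation}
To compute in $\Lambda$ we use $[a,b,0]=p_ap_b-p_{a+b}$ and $[a+1,b+1,k+1]=v[a,b,k]$. The recursion $p_m=up_{m-2}+vp_{m-3}$ gives
\begin{gather*}
p_4=2u^2,\qquad p_5=5uv,\qquad p_6=2u^3+3v^2,\\
p_7=7u^2v,\qquad p_8=2u^4+8uv^2,\qquad p_9=9u^3v+3v^3.
\end{gather*}

\begin{prop}\label{cubic}
Modulo $C_1(U)$, the space $U^3$ is spanned by the $C_{m,0,0}$ with $m=0,2,3,4,5,6$.
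\end{prop}

\begin{proof}
Expanding the products gives the polynomial identity
\[
W_{0,0}C_{k,k,n}+W_{k,k}C_{0,0,n}-2W_{0,k}C_{0,k,n}=0.
\]
By Lemma \ref{basic}(b),
\begin{equation}\label{five}
D_{0,0}C_{k,k,n}+D_{k,k}C_{0,0,n}-2D_{0,k}C_{0,k,n}\equiv0.
\end{equation}
Take $k=1$. The three derivations are
\[
D_{0,0}x_n=\frac{2x_{n+4}}{n+4},\qquad D_{1,1}x_n=-\frac{2x_{n+6}}{n+5},\qquad D_{0,1}x_n=\frac{x_{n+5}}{(n+4)(n+5)}.
\]
Since $[n+5,1,0]=-\frac12[n+6,0,0]$, we find that $I$ contains, for all $n\ge0$,
\[
r_n=\frac7{10}[5,1,n]-\frac{13}{15}[6,0,n]+\frac2{n+4}[n+4,1,1]-\frac{2n+7}{(n+4)(n+5)}[n+6,0,0].
\]
The first four cases are as follows.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc|c}
n&[5,1,n]&[6,0,n]&[n+4,1,1]&[n+6,0,0]&r_n\\ \hline
0&-2u^3-3v^2&4u^3+6v^2&6v^2&4u^3+6v^2&-\frac2{15}(47u^3+48v^2)\\
1&4u^2v&-7u^2v&4u^2v&14u^2v&\frac{94}{15}u^2v\\
2&-5uv^2&2u^4-2uv^2&10uv^2&4u^4+16uv^2&-\frac1{210}(584u^4+551uv^2)\\
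3&2u^3v-3v^3&6v^3-3u^3v&4u^3v+6v^3&18u^3v+6v^3&\frac1{140}(135u^3v-977v^3)
\end{array}
\]}%
The case $k=2$, $n=0$ of \eqref{five} gives one more element of $I$:
\[
r'=\tfrac5{12}[8,0,0]-[6,2,0]+\tfrac12[4,2,2]=\tfrac13(32uv^2-u^4).
\]

We claim that $\Lambda_m\subset I$ for all $m\ge7$. The element $r_1$ spans $\Lambda_7$. The spaces $\Lambda_8$ and $\Lambda_9$ have dimension two, with bases $r_2,r'$ and $vr_0,r_3$ respectively. Indeed, in each pair the first element has coefficients of equal sign and the second has coefficients of opposite sign.

Let $m\ge10$. By induction and \eqref{vI}, $I$ contains $v\Lambda_{m-3}$. If $m$ is odd, this is all of $\Lambda_m$. If $m$ is even, it is the hyperplane of elements vanishing at $t=(1,-1,0)$, where $u=1$ and $v=0$. At this point the four brackets in $r_{m-6}$ take the values $0,2,0,4$, so $r_{m-6}$ is negative there. It therefore lies outside the hyperplane, and the claim follows.

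Finally, $\Lambda_1=0$, the element $[m,0,0]=2p_m$ spans $\Lambda_m$ for $m=0,2,3,4,5$, and $[6,0,0]$ and $r_0$ span $\Lambda_6$.
\end{proof}

\subsection{Quadratic generators}

From $\partial W_{a,b}=W_{a+1,b}+W_{a,b+1}$ we get $W_{a,b}\equiv(-1)^bW_{a+b,0}$. Since $W_{0,m}=W_{m,0}$, it follows that $W_{m,0}\equiv0$ for odd $m$. It remains to eliminate
\[
w=W_{n+9,0},\qquad n\ge1\text{ odd}.
\]
Fix such an $n$ and put $h_k=(-1)^k/(k+4)$. If $a+b+i+j=n+5$, which is even, then Lemma \ref{basic}(b) gives
\begin{equation}\label{WW}
W_{a,b}W_{i,j}\equiv-(-1)^{a+b}(h_{a+i}+h_{a+j}+h_{b+i}+h_{b+j})\,w.
\end{equation}
The coefficient of $w$ here has absolute value at most $1$. Define
\begin{align*}
E_N(i,j)&=\partial^N(x_0^2)\,y_iy_j+\partial^N(y_0^2)\,x_ix_j,\\
e_N(i)&=\int_{-1}^1s^{i+3}(1+s)^N\,ds=\sum_{a=0}^N\binom Na\frac{1-(-1)^{a+i}}{a+i+4}.
\end{align*}
Every term of the last sum is nonnegative.

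\begin{lem}\label{quartic}
If $N\ge1$ and $N+i+j=n+5$, then
\[
E_N(i,j)\equiv(-1)^{N+1}\big(e_N(i)+e_N(j)\big)\,w.
\]
\end{lem}

\begin{proof}
We have $2(x_ax_by_iy_j+y_ay_bx_ix_j)=W_{a,i}W_{b,j}+W_{a,j}W_{b,i}-W_{a,b}W_{i,j}$. The Leibniz rule and the symmetry $a\leftrightarrow b$ give
\[
E_N(i,j)=\sum_{a+b=N}\binom Na\Big(W_{a,i}W_{b,j}-\frac12W_{a,b}W_{i,j}\Big).
\]
By \eqref{WW}, the coefficient of $w$ in $W_{a,i}W_{b,j}$ is
\[
-(-1)^{a+i}(h_N+h_{i+j})-(-1)^N\Big(\frac1{a+j+4}+\frac1{b+i+4}\Big).
\]
The first term sums to zero, because $\sum_a(-1)^a\binom Na=0$. Applying \eqref{WW} to $W_{a,b}W_{i,j}$ and using the symmetry again, we obtain the total coefficient
\[
(-1)^{N+1}\sum_{a=0}^N\binom Na\Big(\frac1{a+i+4}-h_{a+i}+\frac1{a+j+4}-h_{a+j}\Big).\qedhere
\]
\end{proof}

\begin{prop}\label{quadratic}
Modulo $C_1(U)$, the space $U^2$ is spanned by the $W_{m,0}$ with $m=0,2,4,6,8$.
\end{prop}

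\begin{proof}
Expand
\[
R=\nop{C_{0,0,0}\,C_{0,1,n}}-\nop{C_{0,0,1}\,C_{0,0,n}}\in C_1(U)
\]
by \eqref{wick} as $R_0+R_1+R_2$, where $R_k$ collects the terms with $k$ contractions. The terms with three contractions vanish. We shall find real numbers $\lambda_k$ such that $R_k\equiv\lambda_kw$ and
\[
|\lambda_0|\le2,\qquad\lambda_1>3,\qquad|\lambda_2|<1.
\]
Their sum is then nonzero, so $w\equiv0$, as required.

\smallskip
\emph{No contraction.} The terms of degree six in $x$, or in $y$, cancel. What is left is
\[
R_0=x_0y_0(x_0y_1-x_1y_0)(x_0y_n-x_ny_0)=\tfrac12W_{0,0}\,(W_{0,1}W_{0,n}-W_{0,0}W_{1,n}).
\]
Hence $R_0\equiv-\frac12D_{0,0}(W_{0,1}W_{0,n}-W_{0,0}W_{1,n})$. The derivation $\frac12D_{0,0}$ replaces an index $k$ by $k+4$, with coefficient $1/(k+4)$. We therefore get eight products of the form \eqref{WW}, each with a coefficient of absolute value at most $\frac14$. So $|\lambda_0|\le2$.

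\smallskip
\emph{Two contractions.} There are $18$ ways to make two contractions between two triples of factors. Pairing each term with its image under $x\leftrightarrow y$, we see that $R_2$ is a sum of $36$ terms of the form
\[
\pm\frac{i!\,j!}{(i+j+2)!}\,W_{a,b},\qquad i,j\ge3.
\]
The fraction decreases in $i$ and in $j$, so it is at most $3!\,3!/8!=1/1120$. Since $W_{a,b}\equiv\pm w$, we get $|\lambda_2|\le36/1120$.

\smallskip
\emph{One contraction.} Contracting a factor $y_k$ with $x_0^3$ replaces both by $\frac3{k+4}\partial^{k+4}(x_0^2)$. Contracting it with $x_0^2x_1$ replaces both by
\[
\frac2{k+4}\partial^{k+4}(x_0x_1)-\frac1{k+5}\partial^{k+5}(x_0^2)=\frac{\partial^{k+5}(x_0^2)}{(k+4)(k+5)}.
\]
Therefore
\[
R_1=\frac34E_4(1,n)+\Big(\frac35-\frac2{20}\Big)E_5(0,n)+\frac3{n+4}E_{n+4}(0,1)-\frac{E_{n+5}(0,0)}{(n+4)(n+5)}.
\]
Lemma \ref{quartic} and the identity $e_N(0)+e_N(1)=e_{N+1}(0)$ give
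\[
\lambda_1=\Big(\frac3{n+4}+\frac2{(n+4)(n+5)}\Big)e_{n+5}(0)+\frac{e_5(0)+e_5(n)}2-\frac34\big(e_4(1)+e_4(n)\big).
\]
Keeping only the terms $a=1,3$ of $e_{n+5}(0)$, we get
\[
\frac3{n+4}\,e_{n+5}(0)>\frac65+\frac{(n+3)(n+5)}7\ge\frac65+\frac{24}7>\frac92.
\]
Next, $\frac12e_5(0)=1+\frac{10}7+\frac19>\frac52$. Finally $s^{n+3}\le s^4$ on $[-1,1]$, so
\[
\frac34\big(e_4(1)+e_4(n)\big)\le\frac32\,e_4(1)=3\Big(\frac15+\frac67+\frac19\Big)<4.
\]
The remaining terms are nonnegative, and so $\lambda_1>\frac92+\frac52-4=3$.
\end{proof}

\subsection{Minimality}

\begin{lem}\label{char}
With $d$ running through the list \eqref{weights},
\[
\ch\big[(\V_\infty^{\otimes3})^{S_3}\big]=\prod_d\frac1{(q^d;q)_\infty}+O(q^{13}).
\]
\end{lem}

\begin{proof}
A basis of $U$ is indexed by the monomials whose degrees in $x$ and in $y$ are congruent modulo $3$, taken up to the exchange $x\leftrightarrow y$. We compare $U$ with the free commutative algebra $F=\Sym(U^2\oplus U^3)$, one polynomial degree at a time. Only degrees at most $6$ occur in weights at most $12$.

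In degrees at most $3$ the two spaces coincide. In degree $4$ both have bases indexed by unordered pairs of quadratic monomials in $x$, so their characters agree. In degree $5$ the basis of $U$ is indexed by the monomials of bidegree $(4,1)$. Hence, modulo $q^{13}$,
\begin{align*}
\ch[U^5]&=q^{10}(1+q+2q^2)(1+q+q^2)=q^{10}+2q^{11}+4q^{12},\\
\ch[U^2\otimes U^3]&=q^{10}(1+q+2q^2)^2=q^{10}+2q^{11}+5q^{12}.
\end{align*}
In degree $6$ and weight $12$, the space $U$ has basis $x_0^3y_0^3$, $x_0^6+y_0^6$, and $F$ has basis $W_{0,0}^3$, $C_{0,0,0}^2$. Thus $\ch[U]=\ch[F]-q^{12}+O(q^{13})$.

On the other hand,
\begin{align*}
(1-q)\ch[U^2\oplus U^3]&=\frac{q^4}{1-q^2}+\frac{q^6}{(1-q^2)(1-q^3)}\\
&=q^4+2q^6+2q^8+q^9+2q^{10}+q^{11}+3q^{12}+O(q^{13}).
\end{align*}
So modulo $q^{13}$, $\ch[F]$ is the product of the factors $1/(q^d;q)_\infty$ over $d=4$, $6$, $6$, $8$, $8$, $9$, $10$, $10$, $11$, $12$, $12$, $12$. Subtracting $q^{12}$ removes one factor with $d=12$. The algebra $\langle T_0\rangle$ in \eqref{split} supplies the factor with $d=2$.
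\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}(a) and Propositions \ref{cubic} and \ref{quadratic}, the set $\G\setminus\{T_0\}$ spans $U_+/C_1(U)$. By Lemma \ref{li} and \eqref{split}, $\G$ strongly generates the orbifold for $c=\infty$. Proposition \ref{deform} extends both this statement and Lemma \ref{char} to generic $c$.

By Lemma \ref{char}, the bound \eqref{bound} for $\G$ is attained through weight $12$. Deleting a generator of weight $d\le12$ lowers the coefficient of $q^d$ in that bound, so the remaining vectors cannot strongly generate. Hence $\G$ is minimal. By Lemma \ref{li}, every minimal set of homogeneous strong generators of the orbifold $V$ projects to a basis of $V_+/C_1(V)$, and so has the same weights as $\G$.
\end{proof}

\begin{rem}\label{discrepancy}
In \cite[Section 3.3]{MPS2}, the relation of weight $12$, which is our $r_0$, is used to remove one of $C_{6,0,0}$, $C_{4,2,0}$, $C_{3,3,0}$, and the other two are kept. But these three vectors are already linearly dependent modulo derivatives, since $\dim\Lambda_6=2$. Explicitly, $[3,3,0]=6v^2-2u^3$, so $5[3,3,0]-21[6,0,0]=15r_0$ and
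\[
5\,C_{3,3,0}\equiv21\,C_{6,0,0}.
\]
The two characters compared in \cite[Section 3.4]{MPS2} differ at $q^{12}$, as one can confirm independently of Lemma \ref{char}. With $\chi(q)=1/(q^2;q)_\infty$, the character of the orbifold is $\frac16\big(\chi(q)^3+3\chi(q)\chi(q^2)+2\chi(q^3)\big)$. Its coefficient of $q^{12}$ is $\frac16(512+3\cdot42+2\cdot2)=107$, whereas the product for thirteen generators gives $108$.
\end{rem}

\begin{rem}
For $n=1$, the exact values in the proof of Proposition \ref{quadratic} are $\lambda_0=\frac{133}{240}$, $\lambda_1=\frac{2368}{315}$ and $\lambda_2=-\frac{19}{5040}$, with sum $36\cdot\frac{251}{1120}$. This agrees with the coefficient $-\frac{1120}{251}$ of $\nop{C_{1,0,0}C_{1,0,0}}$ in the computed formula for $W_{10,0}$ in \cite{MPS2}. The factor $36$ comes from our normalization of $\alpha$.
\end{rem}

\begin{thebibliography}{MPSh}

\bibitem[KL]{KL} M. Karel and H. Li, \emph{Certain generating subspaces for vertex operator algebras}, J. Algebra 217 (1999), 393--421; arXiv:math/9807111.

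\bibitem[Li]{Li} H. Li, \emph{Vertex algebras and vertex Poisson algebras}, Commun. Contemp. Math. 6 (2004), 61--110; arXiv:math/0209310.

\bibitem[L1]{L2} A. Linshaw, \emph{Invariant theory and the Heisenberg vertex algebra}, Int. Math. Res. Not. 2012, no. 17, 4014--4050.

\bibitem[L2]{L3} A. Linshaw, \emph{Invariant subalgebras of affine vertex algebras}, Adv. Math. 234 (2013), 61--84.

\bibitem[MPS1]{MPS1} A. Milas, M. Penn and C. Sadowski, \emph{Permutation orbifolds of Virasoro vertex algebras and $W$-algebras}, J. Algebra 570 (2021), 267--296.

\bibitem[MPS2]{MPS2} A. Milas, M. Penn and C. Sadowski, \emph{$S_3$-permutation orbifolds of Virasoro vertex algebras}, arXiv:2209.13341 (2022). All references are to the arXiv version.

\bibitem[MPSh]{MPSh} A. Milas, M. Penn and H. Shao, \emph{Permutation orbifolds of the Heisenberg vertex algebra $\mathcal H(3)$}, J. Math. Phys. 60 (2019), 021703.

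\bibitem[M]{M} M. Miyamoto, \emph{A $\mathbb Z_3$-orbifold theory of lattice vertex operator algebra and $\mathbb Z_3$-orbifold constructions}, arXiv:1003.0237 (2010).

\bibitem[R]{R} A. Riesen, \emph{Associated varieties of finite-group orbifolds}, arXiv:2611.03611 (2026).

\bibitem[W]{W} H. Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1946.

\end{thebibliography}
\end{document}
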